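\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumptions}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}

\title[Marked length spectrum and Aubry--Mather eigenvalues]
{A short proof that the marked length spectrum of a generic convex billiard
determines its Aubry--Mather eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Kaloshin and Sorrentino showed how to read the eigenvalues of the
Aubry--Mather periodic orbits of a generic strictly convex billiard from its
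maximal marked length spectrum. We give a short cut-and-paste proof that uses
no normal form and no transversality. It gives the exact order of the
remainder in their formula. It also shows that, for winding number $p\ge2$,
their exponent must be divided by $p$.
\end{abstract}

\maketitle

\section{Introduction}

A billiard ball in a strictly convex planar domain $\Omega$ runs along chords
and leaves the boundary at the angle at which it arrived. Birkhoff
\cite{Birkhoff} found periodic trajectories by maximizing perimeter. Given
integers $0<P<Q$, a longest inscribed polygon with $Q$ vertices that winds $P$
times around $\partial\Omega$ is a billiard trajectory. We call it an
\emph{Aubry--Mather periodic orbit} of type $(P,Q)$, and we write $L_{P,Q}$ for
its perimeter.

How much do such lengths tell us about the table? The question is a dynamical
relative of Kac's problem on the Laplace spectrum \cite{Kac}, since lengths of
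periodic trajectories govern the singularities of the wave trace \cite{AM}.
Here the data will be the \emph{maximal marked length spectrum}
\[
\mathcal{ML}^{\max}_\Omega(p/q)=L_{p,q},\qquad
p/q\in\Q\cap(0,1/2]\ \text{ in lowest terms}.
\]
It determines every $L_{P,Q}$, because $L_{dp,dq}=d\,L_{p,q}$ and
$L_{Q-P,Q}=L_{P,Q}$.

\subsection{Main result}

Guillemin and Melrose \cite{GM} asked whether the lengths and the eigenvalues
of periodic orbits form a complete set of symplectic invariants of a billiard.
Huang, Kaloshin and Sorrentino \cite{HKS} discovered that, for generic tables
and Aubry--Mather orbits, the lengths already determine the eigenvalues. We
prove their theorem in the following form. We write $X\asymp Y$ when $X/Y$
eventually stays between two positive constants.

\begin{maintheorem}
For a generic strictly convex $C^{\tau+1}$ table $(\tau\ge2)$ and every
$p/q\in\Q\cap(0,1/2]$ in lowest terms, the Aubry--Mather orbit of type $(p,q)$
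is unique and hyperbolic. Let $\lambda_{p/q}\in(0,1)$ be the contracting
eigenvalue of its return map, and let $B_{p/q}$ be the infimum of Peierls'
barrier (see Section~\ref{sec5}). Then, as $N\to+\infty$:
\begin{enumerate}
\item $L_{Np,Nq-1}-N L_{p,q}\longrightarrow -B_{p/q}$.
\item $NL_{p,q}-L_{Np,Nq-1}-B_{p/q}\asymp\lambda_{p/q}^{N/p}$. In particular,
\[
\lim_{N\to+\infty}\frac pN\log\big|L_{Np,Nq-1}-NL_{p,q}+B_{p/q}\big|
=\log\lambda_{p/q}.
\]
\item If $qP_0-pQ_0=1$, then $L_{P_0+Np,\,Q_0+Nq}-NL_{p,q}$ converges, and its
distance from the limit is $\asymp\lambda_{p/q}^N$.
\end{enumerate}
\end{maintheorem}

Generic means belonging to a countable intersection of open dense sets. In
fact item (1) holds for every table. Items (2) and (3) hold whenever the orbit
of type $(p,q)$ is unique and hyperbolic, so they cover all the tables
considered in \cite{HKS}. As in \cite[Section 5]{HKS}, the pair $(Np,Nq-1)$ is
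not reduced to lowest terms.

\begin{remark}[The factor $p$]
In \cite{HKS} (we refer to the arXiv version) the limit in item (2) is stated
with $1/N$ in place of $p/N$. The two statements agree for $p=1$. For $p\ge2$,
item (2) shows that the formula with $1/N$ is false, and item (3) gives a
sequence along which it is true. The eigenvalue is recovered for every $p/q$
either way.

The discrepancy arises in \cite[Section 5]{HKS}, where a minimal heteroclinic
orbit is taken to join the periodic configuration $(x_i)$ to its shift
$(x_{i+1})$. Minimal heteroclinic orbits join neighboring translates only, and
$p-1$ further translates lie between these two. For example, take $p/q=2/5$
and $N=2n+1$. A longest polygon of type $(2N,5N-1)$ is one of type
$(1+2n,2+5n)$ traversed twice, so the remainder has order $\lambda_{2/5}^n$
and not $\lambda_{2/5}^N$.
\end{remark}

\begin{remark}[Earlier work]
The proof in \cite{HKS} linearizes the return map in $C^{1,1/2}$ coordinates,
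constructs periodic orbits near a transverse homoclinic orbit, and expands
their perimeters to second order. A further perturbation of the table is then
needed to make the leading coefficients non-zero. The same scheme is used for
open dispersing billiards in \cite{BDKL}. We do not compute a leading
coefficient. A single variational inequality, Lemma~\ref{opening}, bounds the
remainder from below, and all of these steps become unnecessary.

Our tools are classical. Cutting minimizers at a crossing and rounding the
corners goes back to Morse and Hedlund \cite{Hedlund} and, for twist maps, to
Aubry and Le Daeron \cite{ALD}. Subtracting a coboundary from the action is a
standard device of Mather theory. The picture of heteroclinic excursions that
interact with exponentially small energy comes from the Frenkel--Kontorova
model \cite{Aubry}. Exponential \emph{upper} bounds of the kind in
Theorem~\ref{betathm} were proved by Klempnauer and Schr\"oder \cite{KS} for
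the stable norm of a two-torus, and by Shi and Xue \cite{SX} for Tonelli
Lagrangians; the latter trace such bounds back to Aubry. What we add is the
matching lower bound, obtained by making the corner-rounding quantitative.
\end{remark}

\noindent{\bf Organization of the article.}
Sections \ref{sec2} and \ref{sec3} recall the standard facts that we use, and
Section \ref{sec4} shows that our assumptions are generic. Item (1) is proved
in Section \ref{sec5}, and items (2) and (3) in Section \ref{sec6}. The
argument runs as follows.
\begin{itemize}
\item A path between two translates of the periodic orbit can be closed into a
polygon. This bounds the remainder from above.
\item A longest polygon can be opened into such a path where it crosses the
periodic orbit. Rounding the corners gains the square of the distance between
the two orbits at the crossing.
\item That distance cannot be too small, because the polygon must leave the
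periodic orbit within half of its own period. This bounds the remainder from
below.
\end{itemize}

\section{The billiard map}\label{sec2}

A \emph{table} is a domain bounded by a simple closed $C^{\tau+1}$ curve of
positive curvature $\kappa$. Tables carry the $C^{\tau+1}$ topology. After
rescaling, the boundary has length $1$; let $\gamma:\R\to\partial\Omega$ be its
arclength parametrization. We describe chords by points of the strip
$\A=\{(s,t):0<t-s<1\}$, and set
\[
h(s,t)=-\|\gamma(t)-\gamma(s)\|.
\]
Let $\varphi,\varphi'\in(0,\pi)$ be the angles between the chord and the
boundary at its two ends. Then
$\partial_{12}h=-\sin\varphi\sin\varphi'/|h|$ and
$\partial_{11}h=\kappa(s)\sin\varphi-\sin^2\varphi/|h|$, and similarly for
$\partial_{22}h$. Hence on $\A$
\begin{equation}\label{twist}
\partial_{12}h<0,\qquad \partial_{11}h,\ \partial_{22}h\le\max\kappa .
\end{equation}

A \emph{configuration} is a sequence $u=(u_i)_{i\in\Z}$ with
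$(u_i,u_{i+1})\in\A$ for all $i$. It is an \emph{orbit} if it obeys the
reflection law
\[
\partial_2h(u_{i-1},u_i)+\partial_1h(u_i,u_{i+1})=0\qquad(i\in\Z).
\]
The billiard map $f:(u_{i-1},u_i)\mapsto(u_i,u_{i+1})$ is a $C^\tau$
diffeomorphism of $\A$ that commutes with translation by $(1,1)$ and preserves
an area form. See \cite{Siburg} for these facts.

\section{Aubry--Mather theory and billiards}\label{sec3}

A configuration has \emph{type} $(P,Q)$ if $u_{i+Q}=u_i+P$ for all $i$. Its
action $W(u)=\sum_{i=0}^{Q-1}h(u_i,u_{i+1})$ is minus the perimeter of the
corresponding polygon. A configuration is \emph{minimal} if each of its finite
segments minimizes $\sum h(u_i,u_{i+1})$ among segments with the same
endpoints. We use three classical results
\cite{Birkhoff,ALD,Bangert,MatherForni,Siburg}. Throughout, $0<p<q$ are
coprime.

\begin{itemize}
\item[(AM1)] For $0<P<Q$, the action attains its minimum $-L_{P,Q}$ on
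configurations of type $(P,Q)$, and the minimizers are orbits. No further
minimizers appear if steps $u_{i+1}-u_i\in\{0,1\}$ are allowed. There is a
convex function $\beta$ on $(0,1)$, \emph{Mather's $\beta$-function}, such that
$-L_{P,Q}=Q\beta(P/Q)$, whether or not $P$ and $Q$ are coprime.
\item[(AM2)] Two distinct minimizers $x,x'$ of type $(p,q)$ are ordered: either
$x_i<x_i'$ for all $i$, or $x_i>x_i'$ for all $i$.
\item[(AM3)] If $x<x'$ are minimizers of type $(p,q)$ with no other between
them, there is a minimal orbit $z$ with $z_i-x_i\to0$ as $i\to-\infty$ and
$z_i-x_i'\to0$ as $i\to+\infty$.
\end{itemize}

Fix a minimizer $x$ of type $(p,q)$. For $k\in\Z$, define its \emph{translate}
$x^k$ by
\begin{equation}\label{translate}
x^k_{i+Q}=x_i+P,\qquad\text{where }(P,Q)\in\Z^2\text{ and }qP-pQ=k.
\end{equation}
The pair $(P,Q)$ exists and is unique up to multiples of $(p,q)$, so $x^k$ is
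well defined. It is again a minimizer. The average of $x^k_i-x_i$ over a period
is $k/q$, so (AM2) gives
\[
\dots<x^{-1}<x^0=x<x^1<\cdots.
\]
In particular $x_0,\dots,x_{q-1}$ are distinct modulo $1$. Taking
$(P,Q)=(0,-1)$ shows that $x^p_i=x_{i+1}$. We measure the distance from a
configuration $u$ to $x$ at time $i$ by
\[
d_i(u)=|u_i-x_i|+|u_{i+1}-x_{i+1}|.
\]

\section{The generic assumptions}\label{sec4}

\begin{assumption}[at $p/q$]\
\begin{enumerate}
\item[(a)] The translates $x^k$ are the only minimizers of type $(p,q)$.
\item[(b)] The eigenvalues of $Df^q(x_0,x_1)$ are $\lambda$ and $\lambda^{-1}$,
with $\lambda=\lambda_{p/q}\in(0,1)$.
\end{enumerate}
\end{assumption}

The next statement is known, and is also used in \cite{HKS}. We include the
usual proof by normal perturbation (compare \cite{CKP}).

\begin{proposition}\label{generic}
A generic table satisfies the Assumptions at every $p/q$.
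\end{proposition}

\begin{proof}
Regard $W$ as a function of $(u_0,\dots,u_{q-1})$. The formula of MacKay and
Meiss \cite{MM} (see also \cite{BT}) reads
\[
\operatorname{tr}Df^q(x_0,x_1)-2
=\det D^2W(x)\Big/\prod_{i=0}^{q-1}\big(-\partial_{12}h(x_i,x_{i+1})\big).
\]
So (b) holds if $D^2W(x)$ is positive definite. It therefore suffices to show
that, for each $p/q$, the tables satisfying (a) with $D^2W(x)>0$ form an open
dense set. These conditions do not depend on the parametrization of the
boundary.

Polygons of type $(p,q)$, with degenerate steps allowed, form a compact space
modulo integer translations. After a small change of the table the minimizers
thus stay near the $x^k$, where $W$ remains strictly convex. This proves
openness.

For density we may start from a $C^\infty$ table. Let $\nu$ be its inward unit
normal, let $x$ be a minimizer, and put
\[
\gamma_\eps=\gamma+\eps\chi\nu,\qquad
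\chi(s)=\prod_{i=0}^{q-1}\sin^2\pi(s-x_i).
\]
The new action satisfies $W_\eps(x)=W(x)$. If $e$ is the unit vector from
$\gamma_\eps(s)$ to $\gamma_\eps(t)$, then
$\partial_\eps h_\eps(s,t)=\chi(s)\langle e,\nu(s)\rangle
-\chi(t)\langle e,\nu(t)\rangle$. At $\eps=0$ the coefficients of $\chi(s)$ and
$\chi(t)$ are $\sin\varphi>0$ and $\sin\varphi'>0$. Let $U$ be a compact
neighborhood of the set of minimizers of $W$ that contains no degenerate
polygon. For some $c>0$ and all small $\eps>0$,
\[
W_\eps(u)\ge W(u)+c\,\eps\sum_{i=0}^{q-1}\chi(u_i)\ \text{ on }U,
\qquad W_\eps>W(x)\ \text{ outside }U.
\]
Hence a minimizer of $W_\eps$ is a minimizer of $W$ whose vertices are among
those of $x$. By (AM2) it is a translate of $x$. Since $\chi''(x_i)>0$, the
same inequality gives $D^2W_\eps(x)>0$.
\end{proof}

\section{Approximation of the barrier}\label{sec5}

In this section the table is arbitrary. From now on $c$ and $C$ denote positive
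constants that do not depend on $(P,Q)$ and may change from line to line.

Following \cite[Section 5]{HKS}, let
\begin{equation}\label{barrier}
B_{p/q}=\inf_u\ \liminf_{n,n'\to+\infty}
\Big[\sum_{i=-nq+1}^{n'q-1}h(u_i,u_{i+1})+(n+n')L_{p,q}\Big],
\end{equation}
where $u$ ranges over the configurations with $u_i-x_i\to0$ as $i\to-\infty$
and $u_i-x_{i+1}\to0$ as $i\to+\infty$.

We first normalize the action. Choose a smooth $1$-periodic function $g$ with
\[
g(x_{i+1})-g(x_i)=h(x_i,x_{i+1})-\beta(p/q),\qquad
g'(x_i)=-\partial_1h(x_i,x_{i+1}).
\]
This is possible because $x_0,\dots,x_{q-1}$ are distinct modulo $1$ and the
prescribed increments add up to zero over a period. Put
\[
H(s,t)=h(s,t)-\beta(p/q)+g(s)-g(t).
\]
By the reflection law and \eqref{twist}, there is $K>0$ such that
\begin{equation}\label{H}
\begin{gathered}
H=\partial_1H=\partial_2H=0\quad\text{at every point }(x^k_i,x^k_{i+1}),\\
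\partial_{12}H<0,\qquad\partial_{11}H,\ \partial_{22}H\le K\quad\text{on }\A.
\end{gathered}
\end{equation}

Let $0<P<Q$ and $k=qP-pQ\ge1$. By (AM1), the minimum of
$\sum_{i=0}^{Q-1}H(u_i,u_{i+1})$ over configurations of type $(P,Q)$ is
\begin{equation}\label{a}
a(P,Q)=Q\big(\beta(P/Q)-\beta(p/q)\big)
=\frac kq\cdot\frac{\beta(P/Q)-\beta(p/q)}{P/Q-p/q}.
\end{equation}
A \emph{$k$-connection} is a configuration $u$ with $u_i=x_i$ for all
sufficiently negative $i$ and $u_i=x_i^k$ for all sufficiently large $i$. Set
\[
S(u)=\sum_{i\in\Z}H(u_i,u_{i+1}),\qquad
b_k=\inf\{S(u):u\text{ is a $k$-connection}\}.
\]
For a $k$-connection the sum has only finitely many non-zero terms. The next
two lemmas compare $a(P,Q)$ with $b_k$.

\begin{lemma}[Closing]\label{closing}
If a configuration $u$ satisfies $u_i=x_i$ for $i\le m$ and $u_i=x^k_i$ for
$i\ge m+Q$, then $a(P,Q)\le S(u)$.
\end{lemma}

\begin{proof}
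By \eqref{translate}, $u_{m+Q}=u_m+P$. So $u_m,\dots,u_{m+Q}$ is one period of
a configuration of type $(P,Q)$, and all other terms of $S(u)$ vanish.
\end{proof}

\begin{lemma}[Opening]\label{opening}
For every minimizer $y$ of type $(P,Q)$ there is $m\in\Z$ such that
\[
a(P,Q)\ge b_k+c\,d_m(y)^2 .
\]
\end{lemma}

\begin{proof}
Since $P/Q>p/q$, we have $y_i-x_i\to\pm\infty$ as $i\to\pm\infty$. Hence there
is $m$ with
\[
y_m\le x_m<x_{m+1}<y_{m+1}.
\]
The numbers $\alpha=y_{m+1}-x_{m+1}$ and $\alpha'=x_m-y_m$ lie in $[0,1)$, and
$\alpha+\alpha'=d_m(y)$. Fix $\theta>0$ smaller than all the numbers
$x_{i+1}-x_i$ and $1-(x_{i+1}-x_i)$. For $s\in[x_m,x_m+\theta]$ and
$t\in[x_{m+1}-\theta,x_{m+1}]$, consider the sequence
\[
\dots,\ x_{m-2},\ x_{m-1},\ s,\ y_{m+1},\dots,y_{m+Q},\ t+P,\
x_{m+2}+P,\ x_{m+3}+P,\ \dots
\]
with $s$ in position $m$. Its steps lie in $(0,1)$, so it is a $k$-connection
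by \eqref{translate}. Since $y_{m+Q}=y_m+P$, we obtain
\begin{equation}\label{cut}
b_k\le a(P,Q)-H(y_m,y_{m+1})+\Phi(s)+\Psi(t),
\end{equation}
where
\[
\Phi(s)=H(x_{m-1},s)+H(s,y_{m+1}),\qquad
\Psi(t)=H(y_m,t)+H(t,x_{m+2}).
\]

Cutting costs nothing. Indeed, by \eqref{H},
\begin{equation}\label{swap}
\Phi(x_m)+\Psi(x_{m+1})-H(y_m,y_{m+1})
=\int_{y_m}^{x_m}\!\!\int_{x_{m+1}}^{y_{m+1}}\partial_{12}H(s,t)\,dt\,ds\le0 .
\end{equation}

Now we round the two corners. Again by \eqref{H},
\begin{align*}
\Phi'(x_m)&=\int_{x_{m+1}}^{x_{m+1}+\alpha}\partial_{12}H(x_m,t)\,dt
\le-c_0\alpha,\\
\Psi'(x_{m+1})&=-\int_{x_m-\alpha'}^{x_m}\partial_{12}H(s,x_{m+1})\,ds
\ge c_0\alpha'.
\end{align*}
Here $c_0>0$ does not depend on $y$ or $m$: the integrands are negative, they
are uniformly bounded away from zero on $[x_{m+1},x_{m+1}+\theta]$ and
$[x_m-\theta,x_m]$ respectively, and $\alpha,\alpha'<1$. Let
$\eta=\min\{\theta,c_0/(2K)\}$. Since $\Phi'',\Psi''\le2K$, Taylor's formula
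gives
\[
\Phi(x_m+\eta\alpha)\le\Phi(x_m)-\tfrac12c_0\eta\,\alpha^2,\qquad
\Psi(x_{m+1}-\eta\alpha')\le\Psi(x_{m+1})-\tfrac12c_0\eta\,\alpha'^2 .
\]
Insert these into \eqref{cut} and use \eqref{swap}.
\end{proof}

\begin{proposition}\label{limit}
For $k\ge1$ we have $b_k=\frac kq\beta_+'(p/q)$, where $\beta'_+$ is the right
derivative. Moreover, $B_{p/q}=b_p-\beta(p/q)$.
\end{proposition}

\begin{proof}
Let $Q\to+\infty$ with $qP-pQ=k$ fixed. By \eqref{a} and convexity,
$a(P,Q)\to\frac kq\beta'_+(p/q)$. This limit is at least $b_k$ by
Lemma~\ref{opening}. By Lemma~\ref{closing} it is at most $S(u)$ for every
$k$-connection $u$, so it equals $b_k$.

Next let $u$ be as in \eqref{barrier}. Both $u_{-nq+1}$ and $u_{n'q}$ tend to
$x_1$ modulo $1$, so the bracket in \eqref{barrier} equals
\[
\sum_{i=-nq+1}^{n'q-1}H(u_i,u_{i+1})-\beta(p/q)+o(1).
\]
Replacing $u_i$ by $x_i$ for $i\le-nq+1$, and by $x_{i+1}=x^p_i$ for
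$i\ge n'q$, changes this sum by $o(1)$ and produces a $p$-connection. Hence
$B_{p/q}\ge b_p-\beta(p/q)$. The reverse inequality holds because every
$p$-connection is admissible in \eqref{barrier}.
\end{proof}

For $\omega>p/q$ define
\[
\Delta(\omega)=\frac{\beta(\omega)-\beta(p/q)}{\omega-p/q}-\beta'_+(p/q).
\]
By convexity, $\Delta$ is non-decreasing and tends to $0$ as
$\omega\downarrow p/q$. By \eqref{a} and Proposition~\ref{limit},
\begin{equation}\label{defect}
a(P,Q)-b_k=\frac kq\,\Delta(P/Q).
\end{equation}

\begin{proof}[Proof of the Main Theorem, item (1)]
The pair $(Np,Nq-1)$ has $k=p$. By (AM1) and \eqref{a},
$L_{Np,Nq-1}-NL_{p,q}=\beta(p/q)-a(Np,Nq-1)$. Thus
\begin{equation}\label{remainder}
NL_{p,q}-L_{Np,Nq-1}-B_{p/q}=\frac pq\,\Delta\Big(\frac{Np}{Nq-1}\Big),
\end{equation}
and the right-hand side tends to $0$.
\end{proof}

\section{Eigenvalues of the Aubry--Mather orbits}\label{sec6}

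We now impose the Assumptions at $p/q$, and write $\mu=\lambda^{1/q}$. Items
(2) and (3) will follow from a statement about the $\beta$-function.

\begin{theorem}\label{betathm}
As the real number $T$ tends to $+\infty$,
\[
\Delta\Big(\frac pq+\frac1{qT}\Big)\asymp\mu^{T}.
\]
\end{theorem}

The eigenvalue enters only through a standard estimate near a saddle.

\begin{lemma}\label{saddle}
There are $\delta,C>0$ such that the following holds for every orbit $u$.
\begin{enumerate}
\item[(i)] If $m,n\in\Z$ and $\mu^{-|n|}d_m(u)\le\delta$, then
$d_{m+n}(u)\le C\mu^{-|n|}d_m(u)$.
\item[(ii)] If $d_i(u)\to0$ as $i\to+\infty$, then $d_i(u)=O(\mu^{|i|})$ as
$i\to+\infty$. The same holds as $i\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $f^{\pm1}$ are Lipschitz near the periodic orbit, and $f^{q}$ and
$f^{-q}$ have the same eigenvalues there. So it suffices to treat forward
iterates of the $C^2$ map $F=f^q-(p,p)$ near its fixed point $(x_m,x_{m+1})$.
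Only $m$ modulo $q$ matters. Let $r_j$ be the distance from $F^j(u_m,u_{m+1})$
to the fixed point, in a norm for which the eigenvectors are orthonormal.

(i) While $r_j$ is small, $r_{j+1}\le\lambda^{-1}r_j(1+Cr_j)$. Suppose that
$\lambda^{-l}r_0\le\delta$ and that $r_j\le2\lambda^{-j}r_0$ for $j<l$. If
$\delta$ is small enough, then
\[
r_l\le\lambda^{-l}r_0\exp\Big(C\sum_{j<l}r_j\Big)
\le\lambda^{-l}r_0\exp\Big(\frac{2C\delta}{1-\lambda}\Big)\le2\lambda^{-l}r_0 .
\]
The claim follows by induction.

(ii) By the stable manifold theorem, the iterates eventually lie on a $C^2$
curve tangent to the $\lambda$-eigenvector. There
$r_{j+1}\le\lambda r_j(1+Cr_j)$. Hence $r_j$ decays geometrically, so
$\prod(1+Cr_j)$ converges and $r_j=O(\lambda^j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betathm}]
Let $qP-pQ=1$ with $Q$ large, and put $n=\lfloor Q/2\rfloor$. We claim that
\begin{equation}\label{farey}
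c\,\mu^Q\le a(P,Q)-b_1\le C\mu^Q .
\end{equation}

\emph{Lower bound.} Take $y$ and $m$ as in Lemma~\ref{opening}, and set
$\rho=\mu^{-(Q+1)/2}d_m(y)$. Suppose that $\rho\le\delta$. Apply
Lemma~\ref{saddle}(i) to the orbit $y$, going $n$ steps forward and $Q-n$ steps
backward:
\[
|y_{m+n}-x_{m+n}|\le C\rho,\qquad |y_{m+n-Q}-x_{m+n-Q}|\le C\rho .
\]
By \eqref{translate} and the periodicity of $y$, the second inequality says
that $|y_{m+n}-x^1_{m+n}|\le C\rho$. Therefore
$2C\rho\ge\min_i(x^1_i-x_i)>0$. So $\rho\ge c$, whether or not
$\rho\le\delta$. Thus $d_m(y)^2\ge c\mu^Q$, and Lemma~\ref{opening} gives the
lower bound.

\emph{Upper bound.} By Assumption (a) and (AM3), there is a minimal orbit $z$
from $x$ to $x^1$; we fix one. Apply Lemma~\ref{saddle}(ii) to $x$ in the past
and to its translate $x^1$ in the future. Since $H$ vanishes to second order
along both, $H(z_i,z_{i+1})=O(\mu^{2|i|})$. In particular the series $S(z)$
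converges.

Let $u$ be a $1$-connection. For large $l$, compare $z_{-l},\dots,z_l$ with the
segment $z_{-l},u_{-l+1},\dots,u_{l-1},z_l$. Minimality gives
$\sum_{i=-l}^{l-1}H(z_i,z_{i+1})\le S(u)+o(1)$. Hence $S(z)\le b_1$.

Now let $\tilde z$ equal $x_i$ for $i\le-n$, equal $z_i$ for $|i|<n$, and equal
$x^1_i$ for $i\ge n$. By Lemma~\ref{closing},
\[
a(P,Q)\le S(\tilde z)\le S(z)+C\mu^{2n}\le b_1+C\mu^Q .
\]
This proves \eqref{farey}.

\emph{Interpolation.} We have $P/Q=p/q+1/(qQ)$. So \eqref{defect} and
\eqref{farey} prove the theorem when $T=Q$. These values of $Q$ form an
arithmetic progression with difference $q$, and $\Delta$ is monotone. The
theorem follows for all large $T$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, items (2) and (3)]
By Proposition~\ref{generic}, a generic table satisfies the Assumptions at
every $p/q$. We have
\[
\frac{Np}{Nq-1}=\frac pq+\frac1{qT}\qquad\text{with}\qquad T=\frac{Nq-1}{p},
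\]
and $\mu^T\asymp\lambda^{N/p}$. So item (2) follows from \eqref{remainder} and
Theorem~\ref{betathm}. For item (3), put $(P,Q)=(P_0+Np,Q_0+Nq)$. Then
$L_{P,Q}-NL_{p,q}=-Q_0\beta(p/q)-a(P,Q)$, and \eqref{farey} applies with
$\mu^Q\asymp\lambda^N$.
\end{proof}

\begin{remark}
The stable and unstable manifolds of the periodic orbit may be tangent along
$z$, or may coincide, as they do for the major axis of an ellipse. The lower
bound does not involve $z$ at all. This is why no genericity is needed beyond
Section~\ref{sec4}.
\end{remark}

\end{document}
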